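\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Finding 2-EFX Allocations of Chores with Subadditive Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study envy-freeness up to any chore (EFX) for indivisible chores with monotone subadditive costs. No approximation factor below 2 can be guaranteed for such costs. The factor 2 is known to be attainable for three agents, and for any number of additive agents. We show that a 2-EFX allocation exists for any number of subadditive agents and chores when the agents are of two types. In this setting exact EFX can fail even for additive costs.

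We then allow all $n$ cost functions to differ and consider instances with at most $2kn$ chores, where additive costs admit exact envy-freeness up to any $k$ chores (EF$k$X). For every $k\ge1$, we show that the optimal approximation of EF$k$X under subadditive costs is exactly 2, and we attain it in polynomial time. The algorithm also handles any number of chores if the agents agree on a set of between $n$ and $2kn$ costliest chores. We do not settle whether 2-EFX allocations exist for all subadditive instances.
\end{abstract}

\section{Introduction}

Fair division, whose mathematical study goes back to Steinhaus \cite{S48}, asks how to share items among agents who value them differently. When the items are \emph{chores}, such as shifts or maintenance jobs, an agent is envy-free if no other bundle would cost her less than her own. Indivisibility makes this too much to ask, since someone has to do a lone chore. A prominent relaxation is \emph{envy-freeness up to any item} (EFX) \cite{C19}, which requires envy to vanish when the agent drops any one of her chores. We refer to \cite{A23} for a survey.

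He and Tao \cite{HT26} showed that EFX allocations of chores need not exist, even for additive costs and only two types of agents. It is therefore natural to ask for $\alpha$-EFX allocations, in which an agent's cost after dropping a chore is at most $\alpha$ times her cost for any other bundle. For additive costs, Garg and Murhekar \cite{GM26} showed that $\alpha=2$ is always attainable.

Costs are often not additive. Two jobs at the same site, for instance, share the journey there. Such economies of scale are captured by \emph{subadditive} costs. Afshinmehr et al.\ \cite{AADM24} obtained 2-EFX for three subadditive agents, and Christoforidis \cite{Ch26} showed that no smaller factor can be guaranteed for many agents. This raises the question of whether 2 is attainable for any number of subadditive agents. The additive proof does not carry over, because it bounds the cost of a bundle from below by a sum of payments for its chores.

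In this paper, we answer the question affirmatively for two classes of instances with any number of agents. The first consists of instances with \emph{two types} of agents, the class in which He and Tao found their counterexample. We show that a 2-EFX allocation exists for any number of chores. The proof uses no payments. It only compares costs of sets, and it gives an ordinal guarantee for arbitrary monotone costs: every bundle with at least two chores is the union of two sets, each of which its holder weakly prefers to every other bundle.

The second class consists of instances with \emph{few chores} and unrestricted subadditive costs. For additive costs, exact EFX allocations exist when the number of chores is $m\le2n$ \cite{KMS25}. More generally, exact EF$k$X allocations, where any $k$ chores may be dropped, exist when $m\le2kn$ \cite{Q26}. We determine what becomes of these results under subadditivity. A simple merging algorithm finds a 2-EF$k$X allocation, and for every $k$ no smaller factor is possible. Thus dropping more chores does not improve the factor at all.

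Table~\ref{tab} summarizes the results. They do not cover instances with three or more types and many chores, unless the agents agree on the costliest chores.

\begin{table}[ht]
\centering
\begin{tabular}{|l||l|l|}\hline
Instance type & Guarantee & Impossibility\\\hline\hline
two types of agents & 2-EFX (Theorem~\ref{thm:two}) & exact EFX \cite{HT26}\\\hline
$m\le 2kn$ & 2-EF$k$X$^*$ (Theorem~\ref{thm:few}) & every $\alpha<2$ (Theorem~\ref{thm:lb})\\\hline
common top set & 2-EF$k$X$^*$ (Theorem~\ref{thm:few}) & every $\alpha<2$ (Theorem~\ref{thm:lb})\\\hline
\end{tabular}
\caption{Results for $n$ agents with monotone subadditive costs over $m$ chores. Common top sets are defined in Section~\ref{sec:few}. $^*$Computable in polynomial time.}
\label{tab}
\end{table}

\subsection{Related Work}

\paragraph{Additive costs.} Zhou and Wu \cite{ZW24} gave an $O(n^2)$ approximation of EFX. Garg, Murhekar, and Qin \cite{GMQ25} improved the factor to 4. Garg and Murhekar \cite{GM26} reached 2, starting from the market outcome whose existence was proved by Mahara \cite{M26}. A factor $3+\varepsilon$ is achievable in polynomial time \cite{Q26,Mu26}, and no factor below $11/10$ can be guaranteed \cite{Q26}. The arguments in \cite{KMS25,GMQ25,GM26} repair envy by letting an agent absorb a bundle she finds cheap, while its former holder receives a single chore. Our merging step is a payment-free relative of this operation.

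\paragraph{Non-additive costs.} Christoforidis and Santorinaios \cite{CS24} showed that superadditive costs admit no finite approximation of EFX, and that exact EFX exists for monotone costs when $m\le n+2$. They also gave additive guarantees that depend on the agents' rankings of the chores. Tao et al.\ \cite{T25} obtained 2-EFX for submodular costs with binary marginals. The closest works to ours are the three-agent theorem of \cite{AADM24} and the lower bound of \cite{Ch26}, which has $k=1$ and $m=3n-1$. Section~\ref{sec:lb} adapts the coloring and expansion idea of \cite{Ch26} to every $k$ and to $m\le2kn$.

\paragraph{Other results.} For goods, EFX allocations exist for two types of agents \cite{M23}. Our ordinal guarantee is similar in spirit to envy-freeness up to one less-preferred good \cite{B18}. We use three standard tools: top-trading envy-cycle elimination \cite{BSV21}, the leximin argument for identical agents \cite{PR20}, and tie-breaking by perturbation \cite{CGM24}.

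\section{Preliminaries}

\paragraph{Problem setting.} An instance has a set $N$ of $n$ agents and a set $M$ of $m$ chores. Agent $i$ has a cost function $c_i:2^M\to\mathbb R_{\ge0}$ with $c_i(\emptyset)=0$. All cost functions are \emph{monotone}: $c_i(S)\le c_i(S')$ whenever $S\subseteq S'$. We write $c_i(e)$ for $c_i(\{e\})$. A cost function is:
\begin{enumerate}
\item \emph{subadditive} if $c_i(S\cup S')\le c_i(S)+c_i(S')$ for all $S,S'$;
\item \emph{XOS} if it is a pointwise maximum of nonnegative additive functions.
\end{enumerate}
XOS functions are monotone and subadditive. Algorithms access costs through value queries.

\paragraph{Allocation.} A \emph{partial allocation} $X=(X_1,\dots,X_n)$ consists of pairwise disjoint bundles. Its \emph{pool} is the set of unassigned chores, and it is an \emph{allocation} if the pool is empty. The \emph{level} of agent $i$ is
\[\theta_i(X)=\min_{j\in N}c_i(X_j).\]

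\paragraph{Fairness notions.} For $\alpha\ge1$ and an integer $k\ge1$, an allocation is \emph{$\alpha$-EF$k$X} if $c_i(X_i\setminus D)\le\alpha\,c_i(X_j)$ for all $i\ne j$ and all $D\subseteq X_i$ with $|D|=\min\{k,|X_i|\}$. The case $k=1$ is $\alpha$-EFX. If $m<n$, giving each agent at most one chore is EFX, so we assume $m\ge n$.

Our positive results go through the following ordinal condition.

\begin{definition}[Halvable sets and admissibility]
A set $S$ is \emph{$x$-halvable} for a cost function $c$ if $S=S'\cup S''$ for some possibly empty sets with $c(S')\le x$ and $c(S'')\le x$. A partial allocation $X$ is \emph{$k$-admissible} if every bundle $X_i$ with more than $k$ chores is $\theta_i(X)$-halvable for $c_i$. We say \emph{admissible} when $k=1$.
\end{definition}

We use three consequences of the definition and of monotonicity throughout. An $x$-halvable set is $y$-halvable for all $y\ge x$. Its subsets are $x$-halvable, and each of its chores costs at most $x$. Finally, any set of cost at most $x$ is $x$-halvable, so an agent who holds her cheapest bundle meets the admissibility condition.

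\begin{lemma}\label{lem:adm}
If the costs are subadditive, every $k$-admissible allocation is 2-EF$k$X.
\end{lemma}
\begin{proof}
An agent with at most $k$ chores has cost zero after the deletion. Any other agent $i$ has $c_i(X_i)\le2\theta_i(X)\le2c_i(X_j)$ for all $j$, by subadditivity.
\end{proof}

\section{2-EFX allocations for two types of agents}\label{sec:two}

Suppose that $n_A\ge1$ agents have cost function $c_A$ and the other $n_B\ge1$ agents have cost function $c_B$. We show that an admissible allocation exists. This requires only monotonicity.

The natural approach is to keep adding chores while the levels of both types rise. It can get stuck: the remaining chores may be too costly for one type, while the other type has no room for them. Progress then requires breaking up bundles and \emph{lowering} a level, which could cause cycling. We prevent this with a second measure of progress. Whenever the levels cannot rise, we show that one type alone holds all chores that are cheap for it. Such a level can serve as a permanent floor for that type, and each stuck state lets us raise a floor.

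We first break ties. Number the chores $1,\dots,m$ and add $\delta\sum_{e\in S}2^e$ to both costs of every set $S$. For small $\delta>0$, strict inequalities between costs are preserved, so an allocation that is admissible for the new costs is admissible for the old ones. Hence we may assume that \emph{distinct sets have distinct costs for each type}. In particular, adding a chore strictly increases the cost of a set.

A \emph{packing} is an admissible partial allocation with $n$ nonempty bundles. It is \emph{complete} if its pool is empty. Agents of a type have the same level, so a packing has a pair of levels $(\theta_A,\theta_B)$. A \emph{$T$-bundle} is a bundle held by an agent of type $T\in\{A,B\}$. A packing is \emph{maximal} if no packing has both levels at least as large and one of them larger.

\begin{lemma}\label{lem:clean}
Suppose that no complete packing exists. Then the bundles of any maximal packing can be reassigned to give a packing in which, for some type $T$, every chore $e$ with $c_T(e)\le\theta_T$ lies in a $T$-bundle.
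\end{lemma}
\begin{proof}
Let $(s,t)$ be the levels. Let $Y_A$ and $Y_B$ be the cheapest bundles under $c_A$ and $c_B$. If $Y_A$ is a $B$-bundle and $Y_B$ is an $A$-bundle, let their holders swap. Both receive their cheapest bundle, so we still have a packing. Now some type holds its own cheapest bundle. By symmetry, let $Y_B$ be a $B$-bundle. We prove the claim for $T=B$.

Suppose that a chore $e$ with $c_B(e)\le t$ lies in no $B$-bundle. The set $Y'=Y_B\cup\{e\}$ is $t$-halvable for $c_B$, and it satisfies $c_B(Y')>t$ and $c_A(Y')\ge s$. Every bundle other than $Y_B$ has $c_B$-cost greater than $t$. If $e$ were in the pool $U$, replacing $Y_B$ by $Y'$ would thus give a packing with levels $\theta_A\ge s$ and $\theta_B>t$, contradicting maximality. This applies to any such chore, so
\begin{equation}\label{eq:pool}
c_B(u)>t\qquad\text{for all }u\in U.
\end{equation}
Hence $e$ lies in an $A$-bundle $V$. As $c_B(V)>t\ge c_B(e)$, this bundle is not a singleton. It is therefore $s$-halvable for $c_A$, and each of its chores has $c_A$-cost at most $s$.

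Let $W=(V\setminus\{e\})\cup U$, and recall that $U\ne\emptyset$. If $c_A(W)<s$, then $V\cup U=W\cup\{e\}$ is $s$-halvable for $c_A$. Replacing $V$ by $V\cup U$ gives a complete packing, which is impossible. So $c_A(W)\ge s$.

We now find a set $Z\subseteq W$ that meets $U$, has $c_A(Z)\ge s$, and is either a singleton or $s$-halvable for $c_A$. If some $u\in U$ has $c_A(u)\ge s$, take $Z=\{u\}$. Otherwise every chore of $W$ has $c_A$-cost at most $s$. Start with a chore of $U$ and add chores of $W$ one at a time until the $c_A$-cost first reaches $s$. The resulting set $Z$ is the union of a set of cost less than $s$ and a chore of cost at most $s$, as required.

By \eqref{eq:pool}, $c_B(Z)>t$. Replacing $V$ by $Z$ and $Y_B$ by $Y'$ gives a packing with $\theta_A\ge s$ and $\theta_B>t$. This contradicts maximality.
\end{proof}

We next define the levels that can serve as floors.

\begin{definition}[Closed level]
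A number $x\ge0$ is \emph{closed} for type $T$ if $\{e\in M:c_T(e)\le x\}$ is contained in a union of $n_T$ sets that are $x$-halvable for $c_T$.
\end{definition}

The number $0$ is closed for both types. In the conclusion of Lemma~\ref{lem:clean}, $\theta_T$ is closed for $T$. Indeed, a $T$-bundle that contains a chore of cost at most $\theta_T$ is $\theta_T$-halvable, whether or not it is a singleton.

The following variant of the leximin argument \cite{PR20} balances chores within one type.

\begin{lemma}\label{lem:balance}
Let $R$ be a set of at least $n_A$ chores. Suppose that $R$ can be partitioned into at most $n_A$ parts, each a singleton or $s$-halvable for $c_A$. Then $R$ can be partitioned into exactly $n_A$ nonempty parts such that every non-singleton part is $\min\{s,y\}$-halvable for $c_A$, where $y$ is the cost of the cheapest part.
\end{lemma}
\begin{proof}
By splitting parts, we obtain exactly $n_A$ nonempty parts, each a singleton or $s$-halvable. Among all such partitions, take one that maximizes the cost $y$ of its cheapest part $Y$. If $y\ge s$, we are done, so let $y<s$. The part $Y$ is $y$-halvable.

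Let $V\ne Y$ be a non-singleton part, and suppose that $c_A(V\setminus\{e\})>y$ for some $e\in V$. Move $e$ to $Y$. Both new parts are $s$-halvable, since $y<s$ and $c_A(e)\le s$. All parts now cost more than $y$, contrary to our choice. Hence $c_A(V\setminus\{e\})\le y$ for all $e\in V$. For distinct $e,e'\in V$, the identity $V=(V\setminus\{e\})\cup(V\setminus\{e'\})$ shows that $V$ is $y$-halvable.
\end{proof}

The main step is to raise the level of one type while the other falls no further than its floor.

\begin{lemma}\label{lem:raise}
Suppose that no complete packing exists. Consider a packing with levels $(s,t)$ in which every chore $e$ with $c_B(e)\le t$ lies in a $B$-bundle. If $s_0<s$ is closed for $A$, then there is a packing with levels $\theta_A>s_0$ and $\theta_B>t$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the family of the $n_B$ bundles held by type $B$, and let $R$ be the set of all other chores. Then $|R|\ge n_A$, and every nonempty subset of $R$ has $c_B$-cost greater than $t$. In particular, the bundle $Y_B$ with $c_B(Y_B)=t$ belongs to $\mathcal B$. Every member of $\mathcal B$ has $c_A$-cost at least $s>s_0$.

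We partition $R$ into \emph{atoms}. Since $s_0$ is closed, the chores of $R$ with $c_A$-cost at most $s_0$ can be partitioned into at most $n_A$ nonempty sets that are $s_0$-halvable for $c_A$. Call these atoms \emph{soft}. Every other chore of $R$ forms an atom by itself. As long as two atoms have $c_A$-cost at most $s_0$, replace them by their union. Both were soft, and the union is $s_0$-halvable, so we call it soft too. In the end there are at most $n_A$ soft atoms, and at most one atom has $c_A$-cost at most $s_0$.

Label the soft atoms $A$ and the members of $\mathcal B$ with $B$. All unlabeled atoms are singletons. Below we form $n$ disjoint nonempty sets, at most $n_T$ of them labeled $T$ for each type $T$. We give the labeled sets to distinct agents of the corresponding type and the unlabeled ones to the remaining agents. To obtain a packing, it then suffices to check that each non-singleton set is halvable at the level of its label.

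\emph{Case 1: there are at most $n_A$ atoms.} Repartition $R$ by Lemma~\ref{lem:balance} and label all parts $A$. Together with $\mathcal B$, they cover $M$. The level of $A$ is at least $\min\{s,y\}$ and the level of $B$ is $t$. We obtain a complete packing, so this case cannot occur.

\emph{Case 2: there are exactly $n_A+1$ atoms, and one of them, $L$, has $c_A(L)\le s_0$.} The atoms and the members of $\mathcal B$ are $n+1$ sets covering $M$. Let $Z$ be the cheapest of them under $c_A$, other than $L$. Replace $L$ and $Z$ by $L\cup Z$, labeled $A$. Since $L$ was soft, at most $n_A$ sets are labeled $A$. The level of $A$ is at least $c_A(Z)>s_0\ge c_A(L)$, so $L\cup Z$ and the remaining soft atoms are halvable at that level. The level of $B$ is at least $t$. Again we obtain a complete packing, so this case cannot occur.

\emph{Case 3: at least $n_A+1$ atoms have $c_A$-cost greater than $s_0$.} This is the only remaining possibility. Keep $n_A+1$ such atoms and the members of $\mathcal B$. Let $Z$ be the cheapest of these $n+1$ sets under $c_B$, other than $Y_B$. Replace $Y_B$ and $Z$ by $Y_B\cup Z$, labeled $B$. Since $Y_B\in\mathcal B$, at most $n_B$ sets are labeled $B$. The level of $B$ is at least $c_B(Z)>t$, so $Y_B\cup Z$ and the remaining non-singleton members of $\mathcal B$ are halvable at that level. The level of $A$ exceeds $s_0$, so the remaining soft atoms are halvable at that level. This is the required packing.
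\end{proof}

Combining the two measures of progress gives our main result.

\begin{theorem}\label{thm:two}
Every instance with at most two distinct monotone cost functions has an admissible allocation. If the costs are also subadditive, it has a 2-EFX allocation.
\end{theorem}
\begin{proof}
The case $n=1$ is immediate. If $n\ge2$ and all costs coincide, divide the agents arbitrarily into two nonempty types. Suppose that no complete packing exists.

Call a pair $(s_0,t_0)$ \emph{secured} if:
\begin{enumerate}
\item[(i)] $s_0$ is a value of $c_A$ that is closed for $A$, and $t_0$ is a value of $c_B$ that is closed for $B$;
\item[(ii)] some packing has levels $\theta_A>s_0$ and $\theta_B>t_0$.
\end{enumerate}
Any $n$ distinct singletons form a packing with positive levels, so $(0,0)$ is secured. There are finitely many secured pairs. Choose one that maximizes $s_0+t_0$.

Among the packings in (ii), choose one that maximizes $\theta_A+\theta_B$, and let $(s,t)$ be its levels. This packing is maximal. By Lemma~\ref{lem:clean} and symmetry, we may assume that every chore with $c_B$-cost at most $t$ lies in a $B$-bundle. Hence $t$ is closed for $B$. By Lemma~\ref{lem:raise}, some packing has levels $\theta_A>s_0$ and $\theta_B>t$. Thus $(s_0,t)$ is secured. Since $t>t_0$, this contradicts the choice of $(s_0,t_0)$.

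So a complete packing exists, and it is an admissible allocation. The second statement follows from Lemma~\ref{lem:adm}.
\end{proof}

\section{Finding 2-EF$k$X allocations when there are few chores}\label{sec:few}

We now allow all cost functions to differ. Fix $k\ge1$. A set $H\subseteq M$ is a \emph{common top set} if $n\le|H|\le2kn$ and $c_i(e)\le c_i(h)$ for every agent $i$, every $e\notin H$, and every $h\in H$. The agents need not agree on the order within $H$. If $m\le2kn$, then $H=M$ is a common top set.

Algorithm~\ref{alg} cuts $H$ into at most $2n$ \emph{pieces} of at most $k$ chores each. While more than $n$ pieces remain, an agent who owns no piece merges the two pieces she finds cheapest and owns the result. Anyone who owned one of those two pieces is left without a piece and may act again. The chores outside $H$ are then added by top-trading envy-cycle elimination \cite{BSV21}.

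\begin{algorithm}[ht]
\caption{Computing a $k$-admissible allocation}\label{alg}
\textbf{Input:} Monotone costs and a common top set $H$\\
\textbf{Output:} A $k$-admissible allocation $X$
\begin{algorithmic}[1]
\State Partition $H$ into $\min\{|H|,2n\}$ nonempty unowned pieces of size at most $k$
\While{there are more than $n$ pieces}
\State Choose an agent $i$ who owns no piece\label{ln:choose}
\State Replace the two cheapest pieces under $c_i$ by their union, owned by $i$
\EndWhile
\State Give each owner her piece and each other agent one unowned piece; call this $X$\label{ln:assign}
\For{$e\in M\setminus H$}
\If{no agent holds one of her cheapest bundles}
\State Let each agent point to the holder of one of her cheapest bundles
\State On some cycle, give each agent the bundle she points to
\EndIf
\State Add $e$ to the bundle of an agent who holds one of her cheapest bundles
\EndFor
\State \Return $X$
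\end{algorithmic}
\end{algorithm}

\begin{example}
Let $k=1$, $n=3$, and $H=M=\{e_1,\dots,e_6\}$. Agents 1 and 2 have additive costs $(1,2,8,8,9,50)$ and $(3,3,2,7,9,50)$, and the costs of agent 3 are arbitrary. Agent 1 first forms $\{e_1,e_2\}$. Agent 2 then merges this piece with $\{e_3\}$. Agent 1 now owns nothing, so she acts again and forms $\{e_4,e_5\}$. Agent 3 receives $\{e_6\}$. Each of the two chores of agent 1 costs her less than 11, her cost for the cheapest other bundle.
\end{example}

We first check that the merging phase never gets stuck.

\begin{lemma}\label{lem:weight}
An agent who owns no piece exists whenever Line~\ref{ln:choose} is reached.
\end{lemma}
\begin{proof}
Give weight 1 to each unowned piece and weight 2 to each owned piece. The total weight is initially at most $2n$. A merge removes weight at least 2 and adds weight 2, so the total never increases. If all $n$ agents own a piece, there is therefore no other piece, and the loop has ended.
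\end{proof}

\begin{lemma}\label{lem:inv}
From Line~\ref{ln:assign} onward, $X$ is $k$-admissible.
\end{lemma}
\begin{proof}
An unowned piece has never been merged, so it has at most $k$ chores. Suppose that agent $i$ owns a piece at the end of the merging phase, formed as $S'\cup S''$. When she formed it, each of $S'$ and $S''$ cost her no more than any piece other than these two. Every other final piece is a union of such pieces. By monotonicity, $c_i(S'),c_i(S'')\le\theta_i(X)$. So $X$ is $k$-admissible after Line~\ref{ln:assign}.

Afterwards, bundles only grow or change hands, so no level decreases. An agent who moves on a cycle receives a cheapest bundle, which is halvable at her level. Every bundle contains a chore of $H$, so $c_i(e)\le\theta_i(X)$ for all $i$ and all $e\notin H$. The agent $i$ who receives $e$ also has $c_i(X_i)=\theta_i(X)$. Hence $X_i\cup\{e\}$ is $\theta_i(X)$-halvable, and $k$-admissibility is preserved.
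\end{proof}

There are at most $n$ merges, each using at most $2n$ queries, and each chore outside $H$ is added using $O(n^2)$ queries. Together with Lemma~\ref{lem:adm}, this gives:

\begin{theorem}\label{thm:few}
Given monotone subadditive costs and a common top set, a 2-EF$k$X allocation can be computed in polynomial time with $O(n^2m)$ value queries. In particular, this holds for every instance with $m\le2kn$.
\end{theorem}

\section{Optimality of the factor 2}\label{sec:lb}

We show that Theorem~\ref{thm:few} is tight for every $k$. Following the idea of Christoforidis \cite{Ch26}, each agent colors the chores, and her cost for a set is the size of its largest color class. We use $s=k+1$ colors. An agent with more than $s$ chores can drop $k$ of them and still hold two of the same color. She then strongly envies any bundle whose colors are all distinct.

Let $\rho=s!/s^s$ and $\gamma=1/(4s^2)$, and fix an integer $\tau$ with $(1-\rho)^{\gamma\tau}\le1/8$. For an even integer $p$, let $M_0$ be a set of $m_0=(s+\frac12)p$ chores, and let $N$ be a set of at most $3p/2$ agents.

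\begin{lemma}\label{lem:color}
If $p$ is large enough, there are colorings $\chi_i:M_0\to\{1,\dots,s\}$, for $i\in N$, with the following property. For every set $I$ of at least $\gamma p$ agents and all pairwise disjoint sets $Y_1,\dots,Y_\tau\subseteq M_0$ of size at most $s$, some $\chi_i$ with $i\in I$ is injective on some $Y_\ell$.
\end{lemma}
\begin{proof}
Choose all colors independently and uniformly at random. For fixed $I$ and $Y_1,\dots,Y_\tau$, the events ``$\chi_i$ is injective on $Y_\ell$'' are independent, and each has probability at least $\rho$. They all fail with probability at most $(1-\rho)^{\gamma p\tau}\le8^{-p}$. There are at most $2^{3p/2}(m_0+1)^{s\tau}$ choices of $I$ and the sets. Since $s$ and $\tau$ are fixed, the union bound is less than 1 for large $p$.
\end{proof}

\begin{theorem}\label{thm:lb}
For every $k\ge1$, there is an instance with XOS costs and $m\le2kn$ that has no $\alpha$-EF$k$X allocation for any $\alpha<2$.
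\end{theorem}
\begin{proof}
Take $p$ large enough for Lemma~\ref{lem:color}, with $p\ge2(s+1)\tau$. If $k\ge2$, let $n=p$ and $G=\emptyset$. If $k=1$, let $n=3p/2$ and let $G$ consist of $p/2$ additional chores. Set $M=M_0\cup G$. Then $m=(k+\frac32)n\le2kn$ in the first case and $m=2n$ in the second. The costs
\[c_i(S)=\max_{1\le a\le s}|S\cap\chi_i^{-1}(a)|+2m_0\,|S\cap G|\]
are XOS. Suppose that $X$ is $\alpha$-EF$k$X for some $\alpha<2$.

We first show that $M_0$ is divided among exactly $p$ bundles that avoid $G$. This is clear if $k\ge2$. If $k=1$, some bundle avoids $G$ and so costs everyone at most $m_0$. An agent holding a chore of $G$ and another chore could drop the latter and still have cost at least $2m_0$. Hence the chores of $G$ are singleton bundles, and $p$ bundles remain.

Call one of these $p$ bundles \emph{short} if it has at most $s$ chores, and \emph{long} otherwise. There are at least $p-m_0/(s+1)=p/(2(s+1))\ge\tau$ short bundles. Each costs every agent at most $s$.

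Consider an agent whose bundle is long and has $q$ chores. By dropping $k$ chores while keeping as many as possible of her most frequent color, she retains cost at least
\begin{equation}\label{eq:left}
\min\{\lceil q/s\rceil,\;q-k\}\ge2.
\end{equation}
If $q\ge2s^2$, the left side is at least $2s$, which violates $\alpha$-EF$k$X toward a short bundle. So every bundle has fewer than $2s^2$ chores. If $h$ bundles are long, then $m_0\le sp+2s^2h$, and thus $h\ge\gamma p$.

Apply Lemma~\ref{lem:color} to the holders of the long bundles and to $\tau$ short bundles. Some holder $i$ of a long bundle has $c_i(Y)\le1$ for a short bundle $Y$. By \eqref{eq:left}, she can drop $k$ chores and retain cost at least $2>\alpha\,c_i(Y)$, a contradiction.
\end{proof}

\section{Discussion}

We showed that 2-EFX allocations of subadditive chores exist for two types of agents, and that 2 is the optimal approximation of EF$k$X when $m\le2kn$. Both upper bounds follow from admissibility, an ordinal property that we obtained for arbitrary monotone costs.

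The main remaining question is whether every monotone instance has an admissible allocation. A positive answer would make 2 the exact approximation factor for subadditive chores. Our argument does not extend directly to three types, because the replacement bundle built in Lemma~\ref{lem:clean} may be too cheap for a third type. For two types, our proof does not give a polynomial-time algorithm, and we do not know whether the factor 2 is optimal.

\end{document}
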